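\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Discrete Geometric Homogenization of Arbitrary Rough Conductivities in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the homogenization of the divergence form elliptic operator with a rough conductivity $\sigma(x)$ in dimension two, using piecewise linear elements in harmonic coordinates. The known error estimates for this method assume that the harmonic coordinates are non-degenerate, and Desbrun, Donaldson and Owhadi conjectured that the assumption is unnecessary. We show that the conjecture is false on regular triangulations and true on suitably graded ones. For every bounded, uniformly elliptic $\sigma$ we construct a weighted Delaunay triangulation with at most $N$ nodes on which the energy error is at most $CN^{-1/2}\|f\|_{L^2}$, where $C$ depends only on the domain and the contrast. No space of dimension $N$ has a better rate, and the dependence on the contrast cannot be removed. The homogenized operator is a planar resistor network with non-negative conductances. Next, we consider prescribed regular meshes. We show that a bounded number of basis functions per node, each supported in the star of that node, restores the optimal rate. This settles in dimension two a problem left open by Ye.
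\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

In this paper, we determine how accurately the operator
\begin{equation}\label{e:op}
u\rightarrow-\Div(\sigma\nabla u)
\end{equation}
can be homogenized in harmonic coordinates in dimension two. The conductivity $\sigma$ is measurable, symmetric, bounded and uniformly elliptic, and nothing else is assumed. As in \cite{DDO}, homogenization means approximating \eqref{e:op}, for one given medium, by a finite dimensional operator at a computational scale $h$.

For right-hand sides in $L^2$, the best possible energy error with $h^{-2}$ unknowns is of order $h$. Several methods reach the accuracy $h$ for arbitrary $\sigma$, but their analyses let the number of layers in a support, or the local dimension, grow like a power of $\log(1/h)$. We refer to generalized finite elements \cite{BL}, localized orthogonal decomposition \cite{MP} and super-localization \cite{HP}, and to \cite{HMP} for the most recent localization rates. Ye \cite{Ye} proved that some growth is unavoidable if each basis function is computed from nearby values of $\sigma$, and left open whether it can be avoided by using global information.

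Harmonic coordinates $F$ carry such information. They were used for laminar media in \cite{BCO} and for general media in \cite{OZ}. Desbrun, Donaldson and Owhadi \cite{DDO} showed that the resulting discrete operator is determined by the nodal values of a convex function, and that weighted Delaunay triangulations make its conductances non-negative. Their error estimate \cite[Theorem 2.3]{DDO} reads $\|u-u_h\|_{H^1}\le Ch\|f\|_{L^\infty}$. It is stated on regular triangulations under the non-degeneracy condition
\begin{equation}\label{e:mu}
\mu:=\Big\|\frac{\lambda_{\max}((\nabla F)^T\nabla F)}{\lambda_{\min}((\nabla F)^T\nabla F)}\Big\|_{L^\infty(\Omega)}<\infty ,
\end{equation}
and $C$ depends on $\mu$. Ellipticity does not control $\mu$, and it is conjectured in \cite[Remark 2.6]{DDO} that \eqref{e:mu} can be dropped.

Without \eqref{e:mu}, the equation in harmonic coordinates is a degenerate linearized Monge--Amp\`ere equation. We refer to \cite{CG} for its Harnack inequality, to \cite{Sa} for a planar Liouville theorem, and to \cite{WZ} for a recent interior $C^{1,\alpha}$ estimate for the homogeneous equation. We also refer to \cite{BCLR} for the convergence of planar networks to this equation when it is uniformly elliptic.

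\paragraph{Contributions.}
We prove the optimal error estimate for the method of \cite{DDO} for every $\sigma$ and every $f\in L^2$, on an explicit weighted Delaunay triangulation (Theorem~\ref{t:main}). Counterexamples show that the triangulation must be adapted to $\sigma$ and that the constant must depend on the contrast (Theorem~\ref{t:obs}).

The proof first shows that $F$ maps discs to sets comparable to ellipses (Section~\ref{s:geom}). The $W^{2,2}$ estimate used in \cite{OZ,DDO} is then replaced by an affine invariant one, in which the local approximation error is bounded by the area of the image of the gradient (Section~\ref{s:second}). This estimate dictates the local size of the mesh (Section~\ref{s:mesh}).

Finally, we show that the optimal rate can be recovered on any regular mesh by using finitely many further $\sigma$-harmonic functions. This answers the question of \cite{Ye} in dimension two (Section~\ref{s:prescribed}).

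\section{Homogenization without a non-degeneracy condition}

Let $\Omega\subset\R^2$ be bounded, open and convex, and let $\sigma$ be measurable and symmetric with $I\le\sigma\le KI$. For $f\in L^2(\Omega)$, write $u=\G f\in H^1_0(\Omega)$ for the solution of
\[
-\Div(\sigma\nabla u)=f.
\]
We write $\|\cdot\|_U$ for the norm of $L^2(U)$, $\|\cdot\|=\|\cdot\|_\Omega$, and $\|v\|_\sigma^2=\int_\Omega\nabla v\cdot\sigma\nabla v$. Unless stated otherwise, constants $c,C>0$ depend only on $K$ and $\Omega$, and $a\approx b$ means $cb\le a\le Cb$.

The harmonic coordinates $F=(F_1,F_2)$ solve $\Div(\sigma\nabla F_i)=0$ with $F(x)=x$ on $\partial\Omega$. The matrix $\nabla F$ has columns $\nabla F_i$. By \cite{AN}, $F$ is a homeomorphism of $\overline\Omega$ and $J:=\det\nabla F>0$ almost everywhere. Write $\hat v=v\circ F^{-1}$ and let $R$ be the rotation by $\pi/2$. By \cite[Section 2.2]{DDO}, there is a convex function $s$ such that
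\begin{equation}\label{e:Q}
Q:=\frac{(\nabla F)^T\sigma\nabla F}{J}\circ F^{-1}=R\,\Hess(s)\,R^T .
\end{equation}
The matrix $Q$ is divergence-free, and $\det Q=\det\sigma\circ F^{-1}$. The change of variables $y=F(x)$ turns $\|v\|^2_\sigma$ into $\int\nabla\hat v\cdot Q\nabla\hat v$.

\subsection{The homogenized problem and its accuracy}

\begin{definition}[Homogenized problem]
Let $\Omega_h\subset\overline\Omega$ be a triangulated polygon with nodes $y_i$ and piecewise linear nodal functions $\varphi_i$. Put $\psi_i=\varphi_i\circ F$. Let $V_h$ be the span of the $\psi_i$ of interior nodes, extended by zero. The Galerkin approximation $u_h=\sum u_i\psi_i\in V_h$ of $u$ solves
\[
\sum_{j\sim i}q^h_{ij}(u_i-u_j)=\int_\Omega f\psi_i,\qquad q^h_{ij}:=-\int\nabla\psi_i\cdot\sigma\nabla\psi_j,
\]
at each interior node $i$, with $u_j=0$ at boundary nodes.
\end{definition}

\begin{definition}[$Q$-adapted triangulation]
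A triangulation of the convex hull of its nodes is \emph{$Q$-adapted} if the piecewise linear interpolant $s^h$ of $s$ is convex.
\end{definition}

Such a triangulation is obtained from the lower convex hull of the points $(y_i,s(y_i))$, so it is a weighted Delaunay triangulation. It satisfies $q^h_{ij}\ge0$, because $|y_i-y_j|q^h_{ij}$ is the jump of the normal derivative of $s^h$ across the edge \cite[Theorems 3.5 and 4.1]{DDO}.

\begin{theorem}[Optimal homogenization]\label{t:main}
For every $h\in(0,1)$ there is a $Q$-adapted triangulation with at most $Ch^{-2}$ nodes such that, for all $f\in L^2(\Omega)$,
\begin{equation}\label{e:main}
\|u-u_h\|_\sigma\le Ch\|f\|,\qquad \|u-u_h\|\le Ch^2\|f\|.
\end{equation}
The constant $C$ depends only on $K$ and $\Omega$.
\end{theorem}

\begin{remark}
The rate is optimal for every $\sigma$. Given a subspace of $H^1_0(\Omega)$ of dimension $N$, choose $u\neq0$ in the span of the first $N+1$ Dirichlet eigenfunctions of \eqref{e:op}, orthogonal to the subspace in energy. Its Galerkin approximation is zero, and $\|f\|^2\le\lambda_{N+1}\|u\|_\sigma^2\le CN\|u\|_\sigma^2$.
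\end{remark}

\begin{remark}
With $N$ nodes, the stiffness matrix is an M-matrix with fewer than $7N$ non-zero entries. The mesh is built from $F_1$, $F_2$ and $\G1$ by Algorithm~\ref{a:mesh}. These three functions are taken to be known exactly.
\end{remark}

\begin{remark}
By a change of variables, the theorem extends to any domain that has a bi-Lipschitz map onto $\Omega$. One takes for $F$ the $\sigma$-harmonic extension of the boundary values of that map.
\end{remark}

\subsection{Obstructions}

Call a triangulation \emph{regular of resolution $h$} if its triangles have diameter at most $h$ and inradius at least a fixed multiple of $h$, and if it covers the points of $\Omega$ at distance at least $h$ from $\partial\Omega$. In this subsection, constants may depend on the example and on the shape of the triangles.

\begin{theorem}[Adaptivity and dependence on the contrast are necessary]\label{t:obs}
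\leavevmode
\begin{enumerate}
\item For each $a>1$ there is a conductivity on the unit disc, with $K=\mu=a^2$, such that for $f=1$ every regular triangulation gives $\|u-u_h\|_\sigma\ge ch^{2/a}$.
\item For the same data, every triangulation with at most $(a-1)/13$ nodes gives $\|\nabla(u-u_h)\|\ge1/10$.
\item For each integer $n\ge3$ there are a smooth convex $\Omega\ni0$, a uniformly elliptic $\sigma$ with $c\le J\le C$, and $f\in L^\infty(\Omega)$ such that
\[
\|u-u_h\|_\sigma\ge ch^{(n+1)/(2n-1)}
\]
for small $h$. This holds on all regular triangulations whose edges, in a fixed neighborhood of $0$, make an angle bounded below with the $y_1$-axis.
\end{enumerate}
\end{theorem}

\begin{remark}
The first statement shows that \cite[Theorem 2.3]{DDO} needs a further hypothesis. Its proof uses $\int f^2/J<\infty$, which for bounded $f$ follows from the stability assumption of \cite{OZ} but not from \eqref{e:mu}. The third statement disproves the conjecture on regular triangulations even when $J$ and $1/J$ are bounded. We do not determine the worst rate on regular triangulations, or the growth in $K$ of the constant in \eqref{e:main}.
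\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:obs}]
1. In polar coordinates take $\sigma=e_r\otimes e_r+a^2e_\theta\otimes e_\theta$. Then
\[
F=|x|^{a-1}x,\qquad Q=aI,\qquad u=\tfrac14(1-|x|^2),\qquad \hat u=\tfrac14(1-|y|^{2/a}).
\]
A triangle containing $0$ contains a disc $B(hz,ch)$ with $|z|\le1$, on which $\nabla\hat u_h$ is constant. By homogeneity,
\[
\|u-u_h\|_\sigma\ge h^{2/a}\min_{|z|\le1}\min_{\ell\in\R^2}\|\nabla\hat u-\ell\|_{B(z,c)},
\]
and the minimum is positive.

2. With $N$ nodes, $\nabla\hat u_h$ takes at most $2N$ values $\ell$. Fix a ray and consider $r\in[1/2,1]$. Since $\partial_ru=-r/2$, the inequality $|\partial_r(u-u_h)|<1/8$ forces $-ar^{a-1}\ell\cdot e_r\in(1/8,5/8)$. For each $\ell$ this confines $r$ to an interval of length at most $\log5/(a-1)$. These intervals have total length at most $1/4$, so $\|\nabla(u-u_h)\|^2\ge\pi/256$.

3. We use a potential with the anisotropic scaling of Wang's examples \cite{Wa}. Put $S_t=\diag(t,t^n)$, $P=y_1^{2n}+y_2^2$ and
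\[
s=P^{(n+1)/(2n)}+\eta\,y_1^2P^{(n-1)/(2n)},\qquad\text{so that}\quad s(S_ty)=t^{n+1}s(y).
\]
The first term equals $|(|y_1|^n,y_2)|^{1+1/n}$. Its Hessian is positive definite for $y_1\ne0$. For $y_1=0\ne y_2$ it is semidefinite with kernel $\R e_1$, and there the second term has positive $\partial_{11}$ derivative. By compactness of $\{P=1\}$ and scaling, $\Hess(s)>0$ away from $0$ if $\eta>0$ is small.

Let $\Omega=\{s<1\}$ and $Q=R\Hess(s)R^T$. For $\xi\in\partial\Omega$ and $0\le\lambda\le1$ put $F(\lambda\xi)=S_t\xi$, where $t^{n+1}=\lambda^2$. Then $F\in H^1$ is a diffeomorphism of $\overline\Omega\setminus\{0\}$ that fixes the boundary. Define $\sigma$ by \eqref{e:Q}. Since
\[
\lambda\nabla F(\lambda x)=\nabla F(x)S_t,\qquad Q(S_ty)=\lambda^{-2}S_tQ(y)S_t,
\]
both $J$ and $\sigma$ are homogeneous of degree zero. Hence $J\approx1$, and $\sigma$ is bounded and uniformly elliptic. A point is removable for $H^1$ solutions, so $F$ gives the harmonic coordinates of $\sigma$. Likewise $u=1-s\circ F$ equals $\G f$ for the bounded function $f=2J\,(\det\Hess(s))\circ F$.

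Put $v=1-\hat u_h$, $e=s-v$, $t=h^{1/(2n-1)}$ and $\Pi=S_t([1,4]^2)$. On $\Pi$ we have $Q\approx\diag(t^{1-n},t^{n-1})$, $\partial_{22}s\approx t^{1-n}$ and $|\nabla\partial_1s|\le C$. Let $\phi=\phi_0\circ S_t^{-1}$, where $\phi_0\ge0$ is a fixed bump function supported in $[2,3]^2$. As $h/t^n\to0$, the triangles meeting the support of $\phi$ lie in $\Pi$.

The jump of $\nabla v$ across an edge $T\cap T'$ is normal to the edge. The assumption on angles therefore gives
\[
|[\partial_2v]|\le C|[\partial_1v]|\le Ch^{-2}\int_{T\cup T'}|\partial_1e|+Ch .
\]
Summing over edges, $|\langle\partial_{22}v,\phi\rangle|\le Ch^{-1}\int_\Pi|\partial_1e|+C|\Pi|$. Consequently
\begin{align*}
ct^{1-n}|\Pi|&\le\int\phi\,\partial_{22}s=-\int\partial_2e\,\partial_2\phi+\langle\partial_{22}v,\phi\rangle\\
&\le C\big(t^{-n}t^{(1-n)/2}+h^{-1}t^{(n-1)/2}\big)|\Pi|^{1/2}\|u-u_h\|_\sigma+C|\Pi| .
\end{align*}
Both terms in parentheses equal $t^{(1-3n)/2}$, and $|\Pi|=9t^{n+1}$. For small $h$ this gives $\|u-u_h\|_\sigma\ge ct^{n+1}$.
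\end{proof}

\section{Geometry of the harmonic coordinates}\label{s:geom}

In Sections~\ref{s:geom}--\ref{s:mesh} we scale so that $\diam\Omega=1$. We write $d(x)=\dist(x,\partial\Omega)$, and $\lambda B$ for the concentric dilate of a disc $B$. Define
\[
m(U)=\int_{U\cap\Omega}J=|F(U\cap\Omega)|,\qquad m(x,t)=m(B(x,t)).
\]

If $v$ is $\sigma$-harmonic in a convex set, its stream function is defined by $\nabla\tilde v=R\sigma\nabla v$. It is $(\sigma/\det\sigma)$-harmonic. The map $v+i\tilde v$ has Jacobian $\nabla v\cdot\sigma\nabla v$ and is quasiregular, with distortion bounded in terms of $K$. We use the following facts from \cite{AIM}. A non-constant quasiregular map is a holomorphic function of a quasiconformal map, so its zeros are isolated and have positive degree. Bounded families of bounded distortion are normal, their limits are quasiregular, and a limit of injective maps is injective or constant.

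Call the data \emph{smooth} if $\sigma\in C^\infty(\overline\Omega)$ and $\partial\Omega$ is smooth. Then $F$ is a diffeomorphism of $\overline\Omega$, since $J>0$ inside by \cite{BMN} and on the boundary by Hopf's lemma. General data are limits of smooth data, with convex $\Omega_n\uparrow\Omega$, $I\le\sigma_n\le KI$ and $\sigma_n\to\sigma$ almost everywhere. Weak convergence and convergence of the energies give $F_n\to F$ strongly in $H^1$, where $F_n$ is extended by the identity. The convergence is also locally uniform. In the same way, $\G_nf_n\to\G f$ in $H^1$ whenever $f_n\to f$ in $L^2$.

\subsection{Discs and ellipses}

For $\ell\in\R^2$ put $F_\ell=\ell\cdot F$ and $\chi_\ell=\ell\cdot F+i\,\ell\cdot\tilde F$, where $\tilde F=(\tilde F_1,\tilde F_2)$. The injectivity of $\chi_\ell$ and the interior Muckenhoupt property of $J$ are due to Alessandrini and Nesi \cite{AN,AN2}. The map $\chi_\ell\circ F^{-1}$ is the classical partial Legendre transform of $s$; see \cite{WZ}. We give the short proofs of the versions that we need.

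\begin{lemma}\label{l:stream}
For $\ell\ne0$, the map $\chi_\ell$ is quasiconformal in $\Omega$. Moreover $s\in C^1(\Omega)$ and, up to an additive constant, $\tilde F=R^T\nabla s\circ F$.
\end{lemma}

\begin{proof}
For smooth data, \eqref{e:Q} and $\nabla F\,R\,(\nabla F)^T=JR$ give $\nabla(R\ell\cdot\nabla s\circ F)=R\sigma\nabla F_\ell$, which is the identity. Thus $\chi_\ell\circ F^{-1}=(\ell\cdot y,\,R\ell\cdot\nabla s(y))$, and this is injective because $\Hess(s)>0$.

For general data, $\chi_\ell$ is a non-constant limit of such maps. Also $\nabla s_n=R\tilde F_n\circ F_n^{-1}$ converges locally uniformly to $R\tilde F\circ F^{-1}$, once the constants are normalized. Finally $Q_n\to Q$ as distributions, since $\int\phi\,Q_n=\int(\phi\circ F_n)(\nabla F_n)^T\sigma_n\nabla F_n$. This identifies the limit with $\nabla s$ up to a constant.
\end{proof}

\begin{definition}[Normalized coordinates]
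For a disc $B=B(z,t)\subset\Omega$, let $A_B$ be the positive symmetric matrix with $|A_B\ell|=\|\nabla F_\ell\|_B$. With $y=F(z)$, put
\[
\Phi_B=A_B^{-1}(F-y),\qquad s_B(\xi)=\frac{s(y+A_B\xi)-s(y)-\nabla s(y)\cdot A_B\xi}{\det A_B}.
\]
\end{definition}

\begin{lemma}\label{l:geom}
There are $0<\alpha\le\beta$, $p>1$ and $c_0>0$ such that the following holds whenever $B=B(z,t)$ and $8B\subset\Omega$. All constants depend only on $K$.
\begin{enumerate}
\item If $x,x'\in4B$ and $|x-x'|=\theta t$, then
\begin{gather*}
c\theta^\beta|A_B\ell|\le|\chi_\ell(x)-\chi_\ell(x')|\le C\theta^\alpha|A_B\ell|,\\
c\theta^\beta\le|\Phi_B(x)-\Phi_B(x')|\le C\theta^\alpha .
\end{gather*}
\item If $B'\subset4B$ is a disc of radius $\theta t$, then
\[
c\theta^\beta|A_B\ell|\le|A_{B'}\ell|\le C|A_B\ell|,\qquad c\theta^{2\beta}\le\frac{m(B')}{\det A_B}\le C.
\]
\item $\Phi_B(B)\supset B(0,c_0)$. On this disc $|\nabla s_B|\le C$ and
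\[
(\nabla s_B(\xi)-\nabla s_B(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^{2\beta/\alpha}.
\]
\item $\big(t^{-2}\int_BJ^p\big)^{1/p}\le Ct^{-2}m(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\chi_\ell$ is quasisymmetric on $4B$ \cite[Theorem 3.6.2]{AIM}, so it satisfies two-sided H\"older bounds \cite[Chapter 11]{He}. This gives the first line of statement 1 with $\delta=\diam\chi_\ell(4B)$ in place of $|A_B\ell|$. Hence $\chi_\ell(B')$ contains a disc of radius $c\theta^\beta\delta$ and has area at most $C\delta^2$. This area is comparable to $|A_{B'}\ell|^2$. Taking $B'=B$ gives $\delta\approx|A_B\ell|$, and the first halves of statements 1 and 2 follow.

Write $A=A_B$. Let $M$ have columns $F(x)-F(x')$ and $\tilde F(x)-\tilde F(x')$. Since $|M^T\ell|=|\chi_\ell(x)-\chi_\ell(x')|$, both singular values of $A^{-1}M$ lie in $[c\theta^\beta,C\theta^\alpha]$. Put $\xi=\Phi_B(x)$ and $\xi'=\Phi_B(x')$. By Lemma~\ref{l:stream} and $A^{-1}R^T=R^TA/\det A$, the columns of $A^{-1}M$ are
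\[
\xi-\xi'\qquad\text{and}\qquad R^T\big(\nabla s_B(\xi)-\nabla s_B(\xi')\big).
\]
Their lengths lie in the same interval, and their determinant has modulus at least $c\theta^{2\beta}$. Since $s_B$ is convex and $\Phi_B$ is a homeomorphism, this completes statements 1--3.

Finally, $J\le\det A\,|\nabla\Phi_B|^2$ and $\|\nabla\Phi_B\|_{2B}\le C$. Statement 4 follows from Meyers' higher integrability estimate \cite{Me} for the $\sigma$-harmonic map $\Phi_B$.
\end{proof}

\subsection{The Jacobian up to the boundary}

\begin{lemma}\label{l:weight}
There is $\epsilon=\epsilon(K,\Omega)\in(0,1)$ such that, for $x\in\Omega$ and $t>0$,
\begin{equation}\label{e:weight}
m(x,2t)\le Cm(x,t),\qquad\int_{B(x,t)\cap\Omega}J^{-\epsilon}\le Ct^2\Big(\frac{t^2}{m(x,t)}\Big)^\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $t\le1$. Fix $\ell$, and let $\omega(z,t)$ be the oscillation of $F_\ell$ on $B(z,t)\cap\Omega$. We first show that, for some $\gamma>0$ and uniformly in $\ell$,
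\begin{equation}\label{e:decay}
\omega(z,\theta t)\le C\theta^\gamma\omega(z,t),\qquad z\in\overline\Omega,\quad 0<\theta\le1 .
\end{equation}
Near $z\in\partial\Omega$ the boundary is the graph of a convex Lipschitz function, and along this graph $\ell\cdot x$ is convex or concave. Its oscillation on $\partial\Omega\cap B(z,\theta t)$ is therefore at most $C\theta$ times its oscillation on $\partial\Omega\cap B(z,t)$. The boundary H\"older estimate \cite[Theorem 8.27]{GT} then gives \eqref{e:decay} at $z$. For $z\in\Omega$, use the interior H\"older estimate if $d(z)\ge\sqrt\theta\,t$, and the estimate at a nearest boundary point otherwise.

Fix a disc $B(x_*,r_*)\subset\Omega$ and put $x^t=x+t(x_*-x)$. By convexity $B(x^t,tr_*)\subset B(x,t)\cap\Omega$. Let $B_{x,t}=B(x^t,tr_*/8)$ and $a(t)=|A_{B_{x,t}}\ell|$, and put $a(t)=a(1)$ for $t>1$.

For $z\in B(x,t)\cap\Omega$, the segment from $z^{\theta t}$ to $x^t$ has length at most $3t$, and $d\ge\theta tr_*$ on it. Lemma~\ref{l:geom}, applied along a chain of discs, gives $|F_\ell(z^{\theta t})-F_\ell(x^t)|\le C_\theta a(t)$. In the same way $a(2t)\le C_0a(t)$. Since $|z-z^{\theta t}|<\theta t$, \eqref{e:decay} yields
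\[
\omega(x,t)\le C\theta^\gamma\omega(x,2t)+C_\theta a(t).
\]
This persists for $t>1$, where both sides are constant. Choose $\theta$ with $C\theta^\gamma C_0\le1/2$ and iterate. As $\omega$ is bounded, we obtain $\omega(x,t)\le Ca(t)$.

This holds for every $\ell$, so $|\Phi_{B_{x,t}}|\le C$ on $B(x,t)\cap\Omega$. With Lemma~\ref{l:geom} we get $m(x,t)\approx\det A_{B_{x,t}}$. The doubling property now follows from $a(2t)\le C_0a(t)$.

If $32B\subset\Omega$, Lemma~\ref{l:geom} gives a reverse H\"older inequality for $J$ on every subsquare of a square circumscribed about $B$. Such an inequality implies a Muckenhoupt condition on that square \cite{CF}. Hence $\int_BJ^{-\epsilon}\le C|B|(|B|/m(B))^\epsilon$ for all small $\epsilon$.

Cover $B(x,t)\cap\Omega$ by discs $B(z,\min(t,d(z))/32)$ centered in it, whose fifths are disjoint. At most $C2^k$ of them have radius comparable to $2^{-k}t$. By doubling, each of these has measure at least $cC_1^{-k}m(x,t)$. Summing gives the second bound in \eqref{e:weight}, provided $C_1^\epsilon<2$.
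\end{proof}

\section{Approximation by affine functions of the harmonic coordinates}\label{s:second}

\begin{definition}[Local error and packings]
For a disc $B\subset\Omega$ put
\[
E(v;B)=\min_{\ell\in\R^2}\|\nabla(v-F_\ell)\|_B .
\]
A \emph{packing} is a finite family of discs $B_i=B(x_i,t_i)$ such that the discs $256B_i$ are disjoint and relatively compact in $\Omega$.
\end{definition}

\subsection{An affine invariant second order estimate}

\begin{lemma}[The image of the gradient]\label{l:image}
Assume that the data are smooth. If $B^*=16B\subset\Omega$ and $v\in H^1(B^*)$ is $\sigma$-harmonic, then
\[
E(v;B)^2\le C(K)\,m(B^*)\int_{F(B^*)}|\det\Hess(\hat v)| .
\]
\end{lemma}

\begin{proof}
We first find a disc on which the growth of $v$ is controlled. For $z\in B^*$ put $B_z=B(z,\dist(z,\partial B^*)/16)$, and let $S=\sup_zE(v;B_z)$. Then $E(v;B)\le S<\infty$, and we may assume $S>0$. Choose $D=B_z=B(z,t)$ with $E(v;D)\ge S/2$. Lemma~\ref{l:geom} applies to $2D$.

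For $z'\in4D$ we have $B(z',t/2)\subset B_{z'}$. Let $\ell(z')$ be the minimizer for $B(z',t/2)$. If $|z'-z''|\le t/4$, comparison on $B(z',t/4)$ gives $|A_D(\ell(z')-\ell(z''))|\le CS$. A finite covering then shows that $E(v;4D)\le CS\le CE(v;D)$. Since $|A_{4D}\ell|\le C|A_D\ell|$, the triangle inequality gives
\begin{equation}\label{e:double}
\|\nabla(v-F_\ell)\|_{4D}\le C\|\nabla(v-F_\ell)\|_D\qquad\text{for all }\ell .
\end{equation}

Subtracting an affine function of $F$, we may assume that $v(z)=0$ and $\nabla v(z)=0$. Put $e=\|\nabla v\|_D\ge S/2$ and $W=v+i\tilde v$, with $W(z)=0$. By \eqref{e:double} and the interior H\"older estimate, $|W|\le Ce$ on $3D$. By Caccioppoli's inequality, $\sup_{2D}|W|\ge ce$.

It follows that $|W|\ge4\delta$ on some circle $\partial B(z,t')$ with $t\le t'\le2t$, where $\delta=c_1(K)e$. Indeed, otherwise a sequence of rescaled maps $W/e$ would converge to a non-constant quasiregular map with a zero on each such circle.

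Let $|A_D\ell|\le c_2e$, with $c_2$ so small that $|\chi_\ell-\chi_\ell(z)|<\delta$ on $\overline{2D}$. We claim that $v-F_\ell$ has a critical point in $2D$. Put $W_\ell=W-\chi_\ell+\chi_\ell(z)$. Let $U$ and $U'$ be the components containing $z$ of $\{|W|<\delta\}$ and $\{|W_\ell|<2\delta\}$. Then $U\subset U'\Subset B(z,t')$.

As $\sigma$ is smooth, the leading term of $v$ at $z$ is a homogeneous $\sigma(z)$-harmonic polynomial of degree at least two \cite{HW}. So $W$ has local degree at least two at $z$. On $\partial U$ we have $|W-W_\ell|<|W|$, whence
\[
\deg(W_\ell,U,0)=\deg(W,U,0)\ge2.
\]
If $v-F_\ell$ had no critical point in $U'$, then $W_\ell:U'\to B(0,2\delta)$ would be a proper local diffeomorphism. It would be a covering of a disc, hence injective. This contradicts the bound on the degree and proves the claim.

Thus $\nabla\hat v(F(B^*))$ contains the ellipse $\{|A_D\ell|\le c_2e\}$. Its area is $\pi c_2^2e^2/\det A_D\ge cS^2/m(B^*)$. The area formula completes the proof.
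\end{proof}

\begin{proposition}\label{p:MT}
For every packing and every $f\in L^2(\Omega)$,
\begin{equation}\label{e:MT}
\sum_i\frac{E(\G f;B_i)^2}{m(B_i)}\le C(K)\int_\Omega\frac{f^2}{J}.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that the data are smooth. For $u=\G f$ define the symmetric matrix
\[
Hu=(\det Q)^{-1/2}Q^{1/2}\Hess(\hat u)Q^{1/2}.
\]
Since $Q$ is divergence-free, $\tr Hu=-(\det Q)^{-1/2}(f/J)\circ F^{-1}$. Moreover $\det Hu=\det\Hess(\hat u)$. The Miranda--Talenti inequality \cite{MPS} says that $\int_\Omega\det\Hess(\hat u)\ge0$ for $\hat u\in H^2\cap H^1_0$ on a smooth convex domain. Using $|Hu|^2=(\tr Hu)^2-2\det Hu$ and $\det Q\ge1$, we obtain
\begin{equation}\label{e:H}
\int_\Omega|Hu|^2\,dy\le\int_\Omega\frac{f^2}J\,dx .
\end{equation}

Let $f_i$ equal $f$ on $16B_i$, a constant multiple of $J$ on $32B_i\setminus16B_i$, and zero elsewhere, with the constant chosen so that $\int f_i=0$. By Lemma~\ref{l:geom}, the annulus and $32B_i$ both have $m$-measure comparable to $m(B_i)$. So Cauchy--Schwarz gives $\int f_i^2/J\le C\int_{16B_i}f^2/J$.

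Let $w_i=\G f_i$ and let $\bar w_i$ be its mean on $32B_i$. The reverse H\"older and Sobolev--Poincar\'e inequalities give
\[
\int_{32B_i}(w_i-\bar w_i)^2J\le Cm(B_i)\|\nabla w_i\|^2.
\]
Since $\|\nabla w_i\|^2\le\int f_i(w_i-\bar w_i)$, we deduce that $\|\nabla w_i\|^2\le Cm(B_i)\int f_i^2/J$.

The function $u-w_i$ is $\sigma$-harmonic in $16B_i$. By Lemma~\ref{l:image} and the last bound,
\[
\frac{E(u;B_i)^2}{m(B_i)}\le C\int_{F(16B_i)}\big(|Hu|^2+|Hw_i|^2\big)+C\int\frac{f_i^2}J .
\]
Apply \eqref{e:H} to each $w_i$, sum over $i$, and apply \eqref{e:H} to $u$. This proves \eqref{e:MT} for smooth data.

In general, take smooth approximations with $J_n\to J$ almost everywhere, and put $f_n=f\min(1,(J_n/J)^{1/2})$ on $\Omega_n$. Then $f_n\to f$ in $L^2$ and $\int f_n^2/J_n\le\int f^2/J$. Each term on the left of \eqref{e:MT} converges, by strong $H^1$ convergence and the invertibility of $A_{B_i}$.
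\end{proof}

\subsection{Removing the weight}

The right side of \eqref{e:MT} may be infinite. We remove the weight at the price of enlarging $m(B_i)$. For $x\in\Omega$ and $t>0$ put
\begin{equation}\label{e:Theta}
\Theta(x,t)=\sup_{0<r\le1}r^2\min\Big(1,\frac{m(x,t)}{m(x,r)}\Big).
\end{equation}
This is non-decreasing in $t$. For $t\le1$ we have
\[
t^2\le\Theta(x,t)=m(x,t)\rho(x,t),\qquad\rho(x,t):=\sup_{t\le r\le1}\frac{r^2}{m(x,r)} .
\]

\begin{proposition}\label{p:key}
For every packing and every $f\in L^2(\Omega)$,
\[
\sum_i\frac{E(\G f;B_i)^2}{\Theta(x_i,t_i)}\le C\|f\|^2 .
\]
\end{proposition}

The proof redistributes the source away from the set where $J$ is small, while changing the solution only locally.

\begin{lemma}[Balayage]\label{l:sweep}
Let $D=B(z,t)$ with $z\in\Omega$ and $t\le1$, and let $f\in L^2(\Omega)$ vanish outside $D$. There is $f'\in L^2(\Omega)$ such that $f'$ and $w=\G(f-f')$ vanish outside $2D$, and
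\[
\|\nabla w\|\le Ct\|f\|,\qquad\int\frac{f'^2}J\le\frac C{m(D)}\Big(\int|f|\Big)^2 .
\]
\end{lemma}

\begin{proof}
Put $U=2D\cap\Omega$ and $J'=\min(J,m(D)/t^2)$. Let $\mathcal H$ be the orthogonal complement of $H^1_0(U)$ in $H^1_0(\Omega)$ for the energy product. If $v\in\mathcal H$, then $|v|$ extended by zero is a subsolution in $2D$. Apply the local maximum principle with exponent $2\epsilon/(1+\epsilon)$, then H\"older's inequality and \eqref{e:weight}:
\[
\sup_Dv^2\le C\Big(t^{-2}\int_Uv^2J'\Big)\Big(t^{-2}\int_UJ'^{-\epsilon}\Big)^{1/\epsilon}\le\frac C{m(D)}\int_Uv^2J' .
\]
By the Hahn--Banach and Riesz theorems, there is $g$ on $U$ such that $\int fv=\int gvJ'$ for all $v\in\mathcal H$, and $\int g^2J'\le C(\int|f|)^2/m(D)$.

Take $f'=gJ'$. Then $\int f'^2/J\le\int g^2J'$ and $\|f'\|^2\le Ct^{-2}(\int|f|)^2\le C\|f\|^2$. The function $w$ is orthogonal to $\mathcal H$, so $w\in H^1_0(U)$. Poincar\'e's inequality gives the bound on $\nabla w$.
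\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Let $I_j=\{i:2^j\le\rho(x_i,t_i)<2^{j+1}\}$. For each non-empty $I_j$, define the $1$-Lipschitz function $\delta_j(x)=\min_{i\in I_j}(t_i+|x-x_i|)$. Cover $\Omega$ by a finite family $\mathcal D_j$ of discs $D=B(z_D,t_D)$ with $z_D\in\Omega$ and $t_D=\delta_j(z_D)/10$, whose fifths are disjoint. The discs $2D$ have bounded overlap.

Write $f=\sum_{D\in\mathcal D_j}f_D$, where the $f_D$ are restrictions of $f$ to disjoint subsets of the discs $D$. Lemma~\ref{l:sweep} gives
\[
\G f=u_j+\sum_Dw_D,\qquad u_j=\G\Big(\sum_Df_D'\Big).
\]
If $i\in I_j$ and $2D$ meets $B_i$, then $10t_D\le2t_i+2t_D$. Hence $t_D\le t_i/4$ and $D\subset2B_i$. It follows that
\[
\Big\|\nabla\sum_Dw_D\Big\|_{B_i}^2\le Ct_i^2\|f\|^2_{2B_i}\le C\Theta(x_i,t_i)\|f\|^2_{2B_i}.
\]
Apply Proposition~\ref{p:MT} to $u_j$ and the discs indexed by $I_j$, and sum over $j$:
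\begin{equation}\label{e:carl}
\sum_i\frac{E(\G f;B_i)^2}{\Theta(x_i,t_i)}\le C\|f\|^2+C\sum_j\sum_{D\in\mathcal D_j}a_{j,D}\Big(t_D^{-2}\int_{D\cap\Omega}|f|\Big)^2,
\end{equation}
where $a_{j,D}=2^{-j}t_D^4/m(D)$.

By Carleson's embedding theorem \cite[Chapter II, \S2]{St}, the double sum is at most $C\|f\|^2$ if
\begin{equation}\label{e:box}
\sum_j\ \sum_{D\in\mathcal D_j:\ z_D\in D_0,\ t_D\le t_0}a_{j,D}\le Ct_0^2
\end{equation}
for every $D_0=B(z_0,t_0)$ with $z_0\in\Omega$ and $t_0\le1$.

Suppose that $(j,D)$ occurs in \eqref{e:box}. Some $i\in I_j$ satisfies $t_i+|z_D-x_i|\le10t_0$. With $r=\max(t_0,t_i)$, doubling gives
\begin{equation}\label{e:level}
\frac{t_0^2}{m(D_0)}\le\frac{Cr^2}{m(x_i,r)}\le C2^j .
\end{equation}
The case $D_0=D$ shows that $2^{-j}t_D^2/m(D)\le C$. By Jensen's inequality,
\[
a_{j,D}\le Ct_D^2\Big(\frac{2^{-j}t_D^2}{m(D)}\Big)^\epsilon\le C2^{-j\epsilon}\int_{D\cap\Omega}J^{-\epsilon}.
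\]
By \eqref{e:weight} on $2D_0$, the inner sum in \eqref{e:box} is at most $Ct_0^2(2^{-j}t_0^2/m(D_0))^\epsilon$. Summing over the $j$ allowed by \eqref{e:level} proves \eqref{e:box}.
\end{proof}

\section{Optimal meshes for rough conductivities}\label{s:mesh}

\subsection{Construction of the nodes}

Fix $h\in(0,1)$ and define, for $x\in\Omega$,
\begin{gather*}
r_0(x)=\sup\{t:\Theta(x,t)\le h^2\},\qquad r_1(x)=\inf_{z\in\Omega}\big(r_0(z)+|x-z|\big),\\
r(x)=\tfrac1{2000}\min\big(d(x),r_1(x)\big).
\end{gather*}
Then $r_1\le r_0\le h$, and $r$ is $\frac1{2000}$-Lipschitz. Also $\inf r_0>0$. Indeed $\Theta(x,t)\le\max(h^2,m(x,t)/m(x,h))$, and the last ratio tends to zero with $t$, uniformly in $x$. Choosing $z$ with $r_0(z)+|x-z|<2r_1(x)$, we get from \eqref{e:Theta} and doubling that
\begin{equation}\label{e:lower}
h^2<\Theta(z,2r_1(x))\le C\Theta(x,r_1(x)).
\end{equation}

Let $\tau=\G1$, which is continuous on $\overline\Omega$. Define the compact subsets of $\Omega$
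\[
Z=\{\tau\ge h^2\},\qquad Z_1=\{x\in\Omega:\dist(x,Z)\le10r(x)\}.
\]

\begin{algorithm}[An optimal mesh]\label{a:mesh}
Let $\kappa=\kappa(K)\in(0,1/2)$ be the constant fixed in Lemma~\ref{l:shape}.
\begin{center}
\begin{tabular}{l}
\hline
Compute $F$ and $\tau$, and from them $s$, $r$ and $Z_1$\\
Choose a maximal set $\{x_i\}\subset Z_1$ with $|x_i-x_j|\ge\kappa\min(r(x_i),r(x_j))$\\
Return a $Q$-adapted triangulation of the points $y_i=F(x_i)$\\
\hline
\end{tabular}
\end{center}
If $Z$ is empty, return a single triangle.
\end{algorithm}

By maximality, each $x\in Z_1$ is within $\kappa r(x)$ of some $x_i$. The discs $b_i=B(x_i,\kappa r(x_i)/3)$ are disjoint. Every $y_i$ is a vertex, because $s$ is strictly convex by Lemma~\ref{l:geom}.

\begin{lemma}\label{l:count}
There are at most $Ch^{-2}$ nodes.
\end{lemma}

\begin{proof}
Let $M$ be the centered maximal function of $1/J$ with respect to $m$. If $r_1(x_i)\le d(x_i)$, then \eqref{e:lower} and doubling give
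\[
h^2\le Cm(b_i)\rho(x_i,r_1(x_i))\le C\int_{b_i}M\,dm.
\]
By the maximal theorem and \eqref{e:weight}, $\int M^{1+\epsilon}dm\le C\int J^{-\epsilon}dx\le C$. So there are at most $Ch^{-2}$ such nodes.

For the other nodes, $b_i$ has radius comparable to $d(x_i)$. The disc $B(x_i,d(x_i)/8)$ meets $Z$, so Harnack's inequality gives $h^2\le C(\inf_{b_i}\tau+d(x_i)^2)$. Hence either $d(x_i)\ge ch$, or $\tau\ge ch^2$ on $b_i$. The first case occurs at most $Ch^{-2}$ times, by comparing areas.

For the second case, put $\tau_h=\min(\tau,h^2)$. Hardy's inequality and the equation for $\tau$ give
\[
\int\frac{\tau_h^2}{d^2}\le4\|\tau_h\|_\sigma^2=4\int\tau_h\le4h^2|\Omega| .
\]
Each such $b_i$ contributes at least $ch^4$ to the left side, so this case also occurs at most $Ch^{-2}$ times.
\end{proof}

\subsection{Shape of the weighted Delaunay triangles}

\begin{lemma}\label{l:shape}
The following holds if $\kappa$ is small enough. Let $\dist(x,Z)\le3r(x)$ and $B=B(x,r(x))$. Then $F(x)$ is interior to $\Omega_h$. Every triangle $T$ containing $F(x)$ satisfies $F^{-1}(T)\subset B$, and $\|\nabla\psi_j\|_{F^{-1}(T)}\le C$ for its three vertices $j$.
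\end{lemma}

\begin{proof}
Work in the coordinates $\xi=\Phi_B$, which are affine in $y$. Let $s_B^h$ be the interpolant of $s_B$. It is convex.

Since $B\subset Z_1$, Lemma~\ref{l:geom} shows that each point of $B(0,c_0)$ is within $\delta=C\kappa^\alpha$ of a node. For small $\kappa$, each $\xi\in B(0,c_0/2)$ is then a convex combination of nodes within $3\delta$ of it. Indeed, for every unit vector $e$, a node within $\delta$ of $\xi+2\delta e$ lies strictly beyond $\xi$ in the direction $e$. So the triangulation covers $B(0,c_0/2)$, and there
\[
s_B\le s_B^h\le s_B+C\delta .
\]
If a triangle contained both $0$ and a point $\xi$ with $|\xi|=c_0/4$, we would have $s_B(0)+s_B(\xi)-2s_B(\xi/2)\le C\delta$. For small $\kappa$ this contradicts statement 3 of Lemma~\ref{l:geom}. Fix such a $\kappa$. Then $T\subset B(0,c_0/4)\subset\Phi_B(B)$.

The function $s_B^h$ is convex and bounded on $B(0,c_0/2)$. Hence $g=s_B^h-s_B$ is $C$-Lipschitz on $T$. The vertices of $T$ are at mutual distances at least $c_3=c\kappa^\beta$, and $g$ vanishes at them.

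Let $\eta$ be the height of $T$ over its longest edge. If $\eta\le c_3/2$, the foot of that height is at least $c_3/2$ from both ends of the edge. Statement 3 of Lemma~\ref{l:geom} gives $g\ge c$ at the foot, while the Lipschitz bound gives $g\le C\eta$. So $\eta\ge c$ in all cases. The barycentric coordinates of $T$ therefore have bounded gradients in $\xi$. We conclude with $\|\nabla\Phi_B\|_B^2=2$.
\end{proof}

\subsection{The error estimate}

The next lemma shows that the mesh need not resolve the layer $\{\tau<h^2\}$.

\begin{lemma}\label{l:layer}
Let $\zeta=\min(1,(2-\tau/h^2)_+)$. If $f$ is bounded and $u=\G f$, then $\|\zeta u\|_\sigma\le4h\|f\|$.
\end{lemma}

\begin{proof}
Put $P=\G(f^2)$. The functions $u$, $\tau$ and $P$ are bounded. Since $\G((f-\lambda)^2)\ge0$ for all $\lambda\in\R$, we have $u^2\le\tau P$. Let $b(t)=\int_0^t(2h^2-t')_+dt'$, so that $b\le2h^4$. Test the equation of $\tau$ with $Pb'(\tau)\ge0$, and that of $P$ with $b(\tau)$:
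\[
\int_{\{\tau<2h^2\}}P\,\nabla\tau\cdot\sigma\nabla\tau\le\int\nabla b(\tau)\cdot\sigma\nabla P=\int f^2b(\tau)\le2h^4\|f\|^2 .
\]
Hence $\int u^2\,\nabla\zeta\cdot\sigma\nabla\zeta\le4h^2\|f\|^2$.

Put $w=\zeta u$. Testing the equation of $\tau$ with $w^2/(\tau+h^2)$ gives $\int w^2/(\tau+h^2)\le\|w\|_\sigma^2$, so $\|w\|^2\le3h^2\|w\|_\sigma^2$. Finally, testing the equation of $u$ with $\zeta^2u$ gives
\[
\|w\|_\sigma^2=\int f\zeta w+\int u^2\,\nabla\zeta\cdot\sigma\nabla\zeta\le\sqrt3\,h\|f\|\,\|w\|_\sigma+4h^2\|f\|^2 ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Use the mesh of Algorithm~\ref{a:mesh}, whose size is bounded by Lemma~\ref{l:count}. By density we may assume that $f$ is bounded. By Lemma~\ref{l:layer} and the optimality of $u_h$, it suffices to approximate $v=(1-\zeta)u$ in $V_h$. This function vanishes outside $Z$, so we may assume that $Z$ is not empty.

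Put $B_i=B(x_i,3r(x_i))$ and $E_i=E(v;B_i)$. The radius of $256B_i$ is less than $\frac25\min(d,r_1)(x_i)$. Intersecting discs $256B_i$ thus have comparable radii, and each meets at most $C$ others. So the family $(B_i)$ is a union of at most $C$ packings. Since $\Theta(x_i,3r(x_i))\le h^2$, Proposition~\ref{p:key} and Lemma~\ref{l:layer} give
\begin{equation}\label{e:sum}
\sum_iE_i^2\le2\sum_iE(u;B_i)^2+C\|\nabla(\zeta u)\|^2\le Ch^2\|f\|^2 .
\end{equation}

Let $p_i$ be the affine function with $\|\nabla(v-p_i\circ F)\|_{B_i}=E_i$ and $\int_{B_i}(v-p_i\circ F)=0$. Define
\[
v_h=\sum_ip_i(y_i)\psi_i .
\]
If $p_i\ne0$, then $B_i$ meets $Z$, and $y_i$ is an interior node by Lemma~\ref{l:shape}. So $v_h\in V_h$. Moreover, $v-v_h$ vanishes outside the sets $F^{-1}(T)$, where $T$ ranges over the triangles described in that lemma.

Fix such a triangle $T$, its disc $B=B(x,r(x))$, and one of its vertices $i$. For each vertex $j$ of $T$ we have $x_j\in B$, hence $B\subset B_j$. Put $g_j=(p_i-p_j)\circ F$. Poincar\'e's inequality gives
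\[
\|\nabla g_j\|_B+r(x)^{-1}\|g_j\|_B\le C(E_i+E_j).
\]
By Lemma~\ref{l:geom}, the oscillation of $g_j$ on $B$ is at most $C\|\nabla g_j\|_B$. Therefore $|g_j(x_j)|\le C(E_i+E_j)$. On $F^{-1}(T)$,
\[
v-v_h=(v-p_i\circ F)+\sum_{j\in T}g_j(x_j)\psi_j ,
\]
so Lemma~\ref{l:shape} yields $\|\nabla(v-v_h)\|^2_{F^{-1}(T)}\le C\sum_{j\in T}E_j^2$.

A node $j$ belongs to at most $C$ of these triangles, because $B_j$ contains at most $C$ of the points $x_k$. Summing over $T$ and using \eqref{e:sum} proves the first estimate in \eqref{e:main}.

The second follows by duality. If $w=\G(u-u_h)$, then
\[
\|u-u_h\|^2\le\|u-u_h\|_\sigma\|w-w_h\|_\sigma\le Ch^2\|f\|\,\|u-u_h\|.\qedhere
\]
\end{proof}

\section{Relation with homogenization on prescribed meshes}\label{s:prescribed}

We close by returning to regular meshes, now placed in the physical domain. We use the partition of unity method \cite{MB} with finitely many $\sigma$-harmonic functions. They play the role of harmonic polynomials, as do the formal powers of Bers \cite{Be}.

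\begin{theorem}[Homogenization on a prescribed mesh]\label{t:pum}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, not necessarily convex, and let $I\le\sigma\le KI$. Let $\varphi_i$ be the nodal functions of a regular triangulation of resolution $h$ that covers $\Omega$. There are spaces $Y_i$ of dimension at most $n(K,\Omega)$ such that $V=\sum_i\varphi_iY_i\subset H^1_0(\Omega)$ and
\[
\min_{v\in V}\|\G f-v\|_\sigma\le Ch\|f\|\qquad\text{for all }f\in L^2(\Omega).
\]
Here $C$ depends only on $K$, $\Omega$ and the regularity of the mesh.
\end{theorem}

\begin{remark}
A basis of $V$ can be chosen among the products $\varphi_ip$ with $p\in Y_i$. It has supports of one layer and boundedly many functions per node. This solves, in dimension two, the support-only problem stated in \cite[Section 1]{Ye}. We make no claim in higher dimensions.
\end{remark}

\begin{lemma}\label{l:poly}
Let $K^{-1}I\le\sigma\le KI$ on $\R^2$, with $\sigma=I$ outside a bounded set. There is a space $Y$ of entire $\sigma$-harmonic functions, containing the constants and of dimension at most $C(K)$, with the following property. If $v\in H^1(B(x,t'))$ is $\sigma$-harmonic and $t\le t'$, then
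\[
\min_{p\in Y}\|\nabla(v-p)\|_{B(x,t)}\le C(K)(t/t')^3\|\nabla v\|_{B(x,t')} .
\]
\end{lemma}

\begin{proof}
Fix an integer $n$, to be chosen in terms of $K$. Let $q$ be a complex polynomial of degree less than $n$. The Lax--Milgram theorem gives an entire $\sigma$-harmonic $p$ with $\nabla(p-\operatorname{Re}q)\in L^2(\R^2)$. Near infinity, $p+i\tilde p-q$ is holomorphic with square integrable derivative. So the additive constants can be fixed in such a way that $P_q=p+i\tilde p$ satisfies $P_q-q\to0$ at infinity.

The maps $P_q$ form a real vector space $\mathcal P$ of dimension $2n$. Let $Y=\operatorname{Re}\mathcal P$. If $q$ is not constant, $P_q$ is proper and has degree $\deg q$. Hence each $P\in\mathcal P$ is a polynomial of degree less than $n$ in a quasiconformal map $\Psi$ of the plane. In particular, a non-zero $P$ has fewer than $n$ zeros, and evaluation at $n$ distinct points is a bijection from $\mathcal P$ onto $\mathbb C^n$.

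After translating and scaling we may assume that $B(x,t')=B(0,2)$ and $\|\nabla v\|_{B(0,2)}=1$. We may also assume $t\le1/2$. Subtract a constant from $W=v+i\tilde v$ so that $|W|\le C$ on the unit disc $B$. Let $P\in\mathcal P$ agree with $W$ at $n$ distinct points of $B(0,t)$.

We claim that $|P|\le C$ on $B$. If $P\ne0$, some circle $\Gamma=\partial B(0,r)$ with $1/2<r<1$ stays at distance at least $1/(8n)$ from its zeros $z_k$. Quasisymmetry gives
\[
|\Psi(x')-\Psi(z_k)|\le C|\Psi(x'')-\Psi(z_k)|\qquad\text{for }x'\in B,\ x''\in\Gamma.
\]
Multiplying over $k$, we get $\sup_B|P|\le C\min_\Gamma|P|$. If $\min_\Gamma|P|>\sup_B|W|$, then $P-W$ would have the same degree as $P$ inside $\Gamma$, and so fewer than $n$ zeros there. This is impossible, which proves the claim.

Factor $W-P=g\circ\Psi_1$ on $B$, with $g$ holomorphic and $\Psi_1$ a quasiconformal self-map of $B$ fixing $0$. By Mori's theorem \cite{AIM}, $|\Psi_1(x)|\le C|x|^\gamma$ with $\gamma=\gamma(K)>0$. The bounded function $g$ thus has $n$ zeros in $B(0,Ct^\gamma)$. Dividing by their Blaschke product gives $|W-P|\le Ct^{n\gamma}$ on $B(0,2t)$. Take $n\ge3/\gamma$ and apply Caccioppoli's inequality.
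\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pum}]
We may assume that $h$ is small, since otherwise $V=0$ will do. Cover $\overline\Omega$ by finitely many charts. Each is either a disc in $\Omega$, or a neighborhood in which a bi-Lipschitz map flattens $\partial\Omega$. In a boundary chart, extend $u=\G f$ and its right-hand side by odd reflection, and reflect $\sigma$ accordingly. In every chart, extend the conductivity by $I$ and let $Y$ be given by Lemma~\ref{l:poly}.

Assign each node whose star meets $\Omega$ to a chart containing a disc of fixed size about it. In that chart the star lies in a disc $D_0$ of radius comparable to $h$. If $D_0$ meets the flattened boundary, we enlarge it so that its center lies on that line. Put $D_k=2^kD_0$ for $0\le k\le L$, where $D_L$ lies in the chart and $2^Lh\approx1$.

Let $w_k\in H^1_0(D_k)$ solve the equation with the same right-hand side as $u$. Then $\|\nabla w_k\|_{D_k}\le C2^kh\|f\|_{D_k}$. On $D_0$,
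\[
u=w_0+\sum_{k<L}(w_{k+1}-w_k)+(u-w_L).
\]
Here $w_{k+1}-w_k$ is $\sigma$-harmonic in $D_k$, and $u-w_L$ is $\sigma$-harmonic in $D_L$. Lemma~\ref{l:poly} and Poincar\'e's inequality give $p_i\in Y$ with
\[
e_i:=\|\nabla(u-p_i)\|_{D_0}+h^{-1}\|u-p_i\|_{D_0}\le Ch\sum_{k\le L}4^{-k}\|f\|_{D_k}+Ch^3\|f\| .
\]
As $i$ varies, the discs $D_k$ overlap at most $C4^k$ times. There are at most $Ch^{-2}$ nodes, so Minkowski's inequality gives $(\sum_ie_i^2)^{1/2}\le Ch\|f\|$.

If $D_0$ is centered on the boundary, let $Y_i$ be the space of odd parts of the elements of $Y$, and replace $p_i$ by its odd part. This does not increase $e_i$, because $u$ is odd. Otherwise let $Y_i=Y$. Back in $\Omega$ we have $\varphi_iY_i\subset H^1_0(\Omega)$, and
\[
\Big\|u-\sum_i\varphi_ip_i\Big\|_\sigma^2=\Big\|\sum_i\varphi_i(u-p_i)\Big\|_\sigma^2\le C\sum_ie_i^2\le Ch^2\|f\|^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

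\bibitem{AN} G. Alessandrini and V. Nesi, \emph{Univalent $\sigma$-harmonic mappings}, Arch. Ration. Mech. Anal. \textbf{158} (2001), 155--171.

\bibitem{AN2} G. Alessandrini and V. Nesi, \emph{Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 47--67.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BCO} I. Babu\v ska, G. Caloz, and J. E. Osborn, \emph{Special finite element methods for a class of second order elliptic problems with rough coefficients}, SIAM J. Numer. Anal. \textbf{31} (1994), 945--981.

\bibitem{BL} I. Babu\v ska and R. Lipton, \emph{Optimal local approximation spaces for generalized finite element methods with application to multiscale problems}, Multiscale Model. Simul. \textbf{9} (2011), 373--406.

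\bibitem{BCLR} M. Basok, D. Chelkak, B. Laslier, and M. Russkikh, \emph{Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation}, arXiv:2511.06587.

\bibitem{BMN} P. Bauman, A. Marini, and V. Nesi, \emph{Univalent solutions of an elliptic system of partial differential equations arising in homogenization}, Indiana Univ. Math. J. \textbf{50} (2001), 747--757.

\bibitem{Be} L. Bers, \emph{An outline of the theory of pseudoanalytic functions}, Bull. Amer. Math. Soc. \textbf{62} (1956), 291--331.

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Properties of the solutions of the linearized Monge--Amp\`ere equation}, Amer. J. Math. \textbf{119} (1997), 423--465.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{DDO} M. Desbrun, R. D. Donaldson, and H. Owhadi, \emph{Discrete geometric structures in homogenization and inverse homogenization with application to EIT}, arXiv:0904.2601. Statements and numbering refer to this version.

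\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. \textbf{75} (1953), 449--476.

\bibitem{HMP} M. Hauck, C. Ma, and D. Peterseim, \emph{Local approximation of $A$-harmonic functions and the super-localization conjecture}, arXiv:2610.25230.

\bibitem{HP} M. Hauck and D. Peterseim, \emph{Super-localization of elliptic multiscale problems}, Math. Comp. \textbf{92} (2023), 981--1003.

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{MP} A. M\aa lqvist and D. Peterseim, \emph{Localization of elliptic multiscale problems}, Math. Comp. \textbf{83} (2014), 2583--2603.

\bibitem{MPS} A. Maugeri, D. K. Palagachev, and L. G. Softova, \emph{Elliptic and parabolic equations with discontinuous coefficients}, Wiley-VCH, 2000.

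\bibitem{MB} J. M. Melenk and I. Babu\v ska, \emph{The partition of unity finite element method: basic theory and applications}, Comput. Methods Appl. Mech. Engrg. \textbf{139} (1996), 289--314.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 189--206.

\bibitem{OZ} H. Owhadi and L. Zhang, \emph{Metric-based upscaling}, Comm. Pure Appl. Math. \textbf{60} (2007), 675--723.

\bibitem{Sa} O. Savin, \emph{A Liouville theorem for solutions to the linearized Monge--Amp\`ere equation}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 865--873.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

\bibitem{WZ} L. Wang and B. Zhou, \emph{Interior $C^{1,\alpha}$ estimates for the linearized Monge--Amp\`ere equation in two dimensions}, arXiv:2608.22180.

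\bibitem{Wa} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge--Amp\`ere equations}, Proc. Amer. Math. Soc. \textbf{123} (1995), 841--845.

\bibitem{Ye} C. Ye, \emph{An order-one lower bound on the error of scalable generalized multiscale finite element space constructions}, arXiv:2607.13888.

\end{thebibliography}

\end{document}
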